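\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\fr}{\mathfrak}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf The Possible Dimensions of the\medskip\\
Automorphism Groups of Hyperbolic Manifolds}\footnote{{\bf Mathematics Subject Classification:} 32Q45, 32M05, 32M10}\footnote{{\bf Keywords and Phrases:} Kobayashi hyperbolicity, automorphism groups, dimension gaps}
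\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
For every $n$ we find all integers that occur as the dimension of the automorphism group of a connected Kobayashi hyperbolic manifold of dimension $n$. Each of them is attained by a product of balls, plane domains and copies of the 3-dimensional Siegel space.

We also decide which of these integers determine the manifold up to finitely many possibilities. For such values the manifold is a product of balls and at most one Lie ball, of dimension 3, 5 or 8. Each of the other values is attained by a continuum of pairwise inequivalent bounded domains.
\end{quotation}

\section{Introduction}

All manifolds below are connected, and equivalence means biholomorphic equivalence. The holomorphic automorphisms of a Kobayashi hyperbolic manifold $M$ of complex dimension $n$ form a real Lie group $\Aut(M)$ that acts properly on $M$ \cite{Ka}, \cite{Ko}. We denote its dimension by $d(M)$ and its identity component by $\Aut(M)^c$. The manifold is homogeneous if $\Aut(M)$, or equivalently $\Aut(M)^c$, acts transitively.

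We ask which values $d(M)$ can take and which of them determine $M$. The largest value, $n^2+2n$, characterizes the unit ball $B^n$ \cite{Ka}, \cite{Ko}. Isaev and Krantz \cite{IK} treated all values above $n^2$. Here $\Delta=B^1$, and $S$ is the 3-dimensional Siegel space, that is, the symmetric bounded domain of type $(III_2)$.

\begin{theorem}[\cite{IK}]\label{old}\sl
A hyperbolic manifold $M$ of dimension $n\ge2$ with $d(M)>n^2$ is equivalent to $B^n$, to $B^{n-1}\times\Delta$, or to $S$. In particular, the value $n^2+1$ occurs only for $n=3$.
\end{theorem}

Isaev later classified the manifolds with $d(M)=n^2$ and $d(M)=n^2-1$ \cite{I1}, \cite{I2}, \cite{I3}. The results for lower values assume more about $M$. Homogeneous manifolds were classified down to $n^2-6$ by Isaev \cite{I4}, \cite{I5}, \cite{I6} and down to $n^2-8$ by Herrington \cite{He}. Gifford, Isaev and Krantz \cite{GIK} described the values taken by Reinhardt domains. Without such assumptions, already the case $d(M)=n^2-2$, $n\ge3$, is described in \cite{I4} as apparently out of reach.

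In this paper we answer both questions for all $n$ and all values, with no assumption beyond hyperbolicity. The answer is suggested by products.
\medskip

\noindent{\bf Example.} By a theorem of H.~Cartan \cite{C}, for bounded domains $D_1,D_2$ one has
\begin{equation}\label{cartan}
\Aut(D_1\times D_2)^c=\Aut(D_1)^c\times\Aut(D_2)^c.
\end{equation}
The ball $B^m$ has $d=b(m):=m^2+2m$, an annulus has $d=1$, the Siegel space has $d=10$, and a bounded triply connected plane domain has $d=0$. Hence products of these domains in $\CC^n$ realize all the numbers
\begin{equation}\label{rep}
\sum_{i=1}^s(m_i^2+2m_i)+a+10c,\qquad\text{where}\quad\sum_{i=1}^sm_i+a+3c\le n,
\end{equation}
with integers $s,a,c\ge0$ and $m_i\ge1$.
\medskip

Let $\DD_n$ be the set of the numbers (\ref{rep}), so that $\DD_0=\{0\}$, and for $n\ge1$ put
$$
\NN_n:=\DD_{n-1}\cup(\DD_{n-1}+1)\subset\DD_n.
$$
For $m\ge3$ let $L_m$ be the Lie ball, that is, the symmetric bounded domain of type $(IV_m)$ in $\CC^m$. Then $d(L_m)=(m+1)(m+2)/2$, and $L_3$ is equivalent to $S$. Our main results are the following two theorems, valid for every $n\ge1$.

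\begin{theorem}\label{nonhom}\sl
{\bf (a)} If $M$ is a non-homogeneous hyperbolic manifold of dimension $n$, then $d(M)\in\NN_n$.
\smallskip

\noindent{\bf (b)} For every $d\in\NN_n$ there is a continuum of pairwise inequivalent non-homogeneous bounded pseudoconvex domains $M\subset\CC^n$ with $d(M)=d$.
\end{theorem}

\begin{theorem}\label{main}\sl
{\bf (a)} A hyperbolic manifold $M$ of dimension $n$ with $d(M)=d$ exists if and only if $d\in\DD_n$.
\smallskip

\noindent{\bf (b)} If $M$ is such a manifold and $d\notin\NN_n$, then $M$ is equivalent to a product in which all factors are balls, except for at most one factor equal to $S$, $L_5$ or $L_8$.
\end{theorem}

Thus the manifolds with given $n$ and $d$ form an empty set if $d\notin\DD_n$, an explicit finite list if $d\in\DD_n\setminus\NN_n$, and a family containing a continuum if $d\in\NN_n$. We do not attempt to list the manifolds in the last case, which includes all those with a discrete automorphism group. For small $n$, formula (\ref{rep}) gives the following sets.

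\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$n$ & $\NN_n$ & $\DD_n\setminus\NN_n$\\ \hline
1 & 0, 1 & 3\\
2 & 0--4 & 6, 8\\
3 & 0--9 & 10, 11, 15\\
4 & 0--12, 15, 16 & 13, 14, 18, 24\\
5 & 0--19, 24, 25 & 21, 23, 27, 35\\
6 & 0--28, 35, 36 & 30, 32, 38, 48\\
7 & 0--33, 35--39, 48, 49 & 34, 41, 43, 51, 63\\
8 & 0--44, 48--52, 63, 64 & 45, 46, 54, 56, 66, 80\\ \hline
\end{tabular}
\end{center}

The entries 10, 21 and 45 in the last column show that $S$, $L_5$ and $L_8$ are all needed in Theorem \ref{main}. For large $n$ we record three consequences.

\begin{corollary}\label{cor}\sl
Let $M$ be a hyperbolic manifold of dimension $n$.
\smallskip

\noindent{\bf (a)} If $n\ge7$ and $n^2-2n+5\le d(M)\le n^2-2$, then $M$ is equivalent to $B^{n-2}\times B^2$ or $B^{n-2}\times\Delta^2$, and $d(M)$ is $n^2-2n+8$ or $n^2-2n+6$ respectively.
\smallskip

\noindent{\bf (b)} If $n\ge10$ and $d(M)=n^2-4n+13$, then $M$ is equivalent to $B^{n-3}\times S$.
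\smallskip

\noindent{\bf (c)} The least positive integer that does not occur as $d(M)$ in dimension $n$ is $n^2-2\sqrt2\,n^{3/2}+O(n^{5/4})$.
\end{corollary}

In particular, by Part {\bf (a)} and the table, the value $n^2-2$ never occurs for $n\ge6$.

As in \cite{IK}, we study linear isotropy groups and treat homogeneous manifolds as Siegel domains. We show that an isotropy group is a product of full unitary groups and a factor of at most about half the largest conceivable dimension. The unitary factors account for the terms $m_i^2+2m_i$. The rest is too small to reach a gap, apart from a few cases that occur only for homogeneous manifolds. Theorem \ref{old} and the later classifications are not used. Sections 2, 3 and 4 contain the proofs of Theorem \ref{nonhom}, Theorem \ref{main} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{nonhom}}

Put $G=\Aut(M)^c$. Its Lie algebra $\fr g$ consists of the complete holomorphic vector fields, where a holomorphic field $X$ is identified with the real field $X+\overline X$. Since the action is proper, the orbit $O(p)$ of a point $p$ is a closed submanifold and the isotropy group $I_p\subset G$ is compact. The group $I_p$ acts linearly in suitable holomorphic coordinates centered at $p$, and its representation on $T_p(M)$ is faithful (see \cite{Ka}).

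Let $K$ be the identity component of $I_p$. We fix an invariant Hermitian form on $T_p(M)$ and regard $K$ as a group of unitary maps. For a complex subspace $W$ of a Hermitian space, $U(W)$ and $SU(W)$ denote the unitary and special unitary groups of $W$, acting as the identity on $W^\perp$. We write $uv^*$ for the operator $x\mapsto\langle x,v\rangle u$.

Part {\bf (a)} rests on four lemmas. For $n=2$ the first one is a consequence of known results on isotropy groups that are transitive on directions \cite{GK}, \cite{BDK}. A related phenomenon for hypersurface orbits appears in \cite{I2}.

\begin{lemma}\label{su2}\sl
If $\dim W=2$ and $SU(W)\subset K$, then $U(W)\subset K$.
\end{lemma}

\pf{Lemma \ref{su2}} Choose coordinates $z_1,\dots,z_n$ near $p$ in which $K$ acts by unitary matrices and $W$ is the $(z_1,z_2)$-plane. Let $X_1,X_2,X_3\in\fr g$ be a basis of the Lie algebra of $SU(W)$. Their complex span contains holomorphic fields $P,Q,H$ on $M$ that near $p$ are given by
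$$
P=z_1\pd{z_2},\qquad Q=z_2\pd{z_1},\qquad H=z_1\pd{z_1}-z_2\pd{z_2}.
$$
The set $M'=\{P\wedge Q\ne0\}$ is the complement of a proper analytic subset, so it is connected. The bivector fields $P\wedge H$ and $P\wedge Q$ are pointwise linearly dependent near $p$, hence everywhere. Therefore $P\wedge H=f\,P\wedge Q$ on $M'$ for a holomorphic function $f$, which equals $z_1/z_2$ near $p$. The field $E=2fQ-H$ is holomorphic on $M'$, and near $p$
$$
E=z_1\pd{z_1}+z_2\pd{z_2}.
$$

Regard vector fields as functions on the cotangent bundle. The identity
$$
E^2=H^2+4PQ
$$
holds near $p$, hence over all of $M'$. In any chart of $M$ the coefficients of $E$ thus satisfy $E_j^2=H_j^2+4P_jQ_j$ and are locally bounded. By the Riemann extension theorem $E$ extends holomorphically to $M$.

We claim that $iE$ is complete. Near $p$ it is tangent to the orbits of $SU(W)$, which are spheres in the variables $(z_1,z_2)$. By real analyticity, the real fields $iE,X_1,X_2,X_3$ are linearly dependent over $\RR$ at every point of $M$, while $X_1,X_2,X_3$ are independent on a dense set. So $iE$ annihilates every smooth $SU(W)$-invariant function. Averaging a smooth exhaustion function over $SU(W)$ gives an invariant one, and the trajectories of $iE$ stay in its compact level sets. This proves the claim.

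The flow of $iE$ lies in $K$ and is the center of $U(W)$. Together with $SU(W)$ it generates $U(W)$. \qed

\begin{lemma}\label{count}\sl
Let $V$ be a Hermitian space of dimension $q\ge1$. Let $\Gamma\subset U(V)$ be a closed connected subgroup that contains no $SU(W)$ with $\dim W=2$. Then
$$
\dim\Gamma\le\frac{q(q-1)}2+1.
$$
\end{lemma}

\pf{Lemma \ref{count}} Fix a maximal torus of $\Gamma$, of dimension $r$, and let $\Phi$ be the set of roots, so that $\dim\Gamma=r+|\Phi|$. Let $\lambda_1,\dots,\lambda_q$ be the weights of $V$, repeated according to multiplicity. They span a real space of dimension $r$.

Every root vector $e_\alpha$ has rank at least 2 as an operator on $V$. Indeed, if it had rank 1, then, being nilpotent, it would equal $uv^*$ with $u\perp v$. The complexified Lie algebra of $\Gamma$ would also contain the adjoint $vu^*$. These two operators generate $\fr{sl}(W)$ for $W=\CC u+\CC v$, and we would get $SU(W)\subset\Gamma$.

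For $\mu\ne0$ let $N(\mu)$ be the number of ordered pairs $(i,j)$ with $\lambda_i-\lambda_j=\mu$. In a basis of weight vectors the matrix of $e_\alpha$ has at most $N(\alpha)$ non-zero entries. Hence $N(\alpha)\ge2$ for all $\alpha\in\Phi$.

Let $\Pi$ be the convex hull of the weights and $\ell=\dim\Pi\ge r-1$. If $\ell=0$, there are no roots and $\dim\Gamma\le1$. Otherwise $\Pi-\Pi$ is a centrally symmetric polytope of dimension $\ell$, so it has at least $2\ell$ vertices, all non-zero. Each vertex $\mu$ can be written in exactly one way as a difference $\lambda-\lambda'$ of points of $\Pi$, and these points are weights. In particular $N(\mu)\ge1$. If $\mu$ is a root, then $e_\mu$ maps the weight space $V_{\lambda'}$ into $V_\lambda$ and kills all other weight spaces. Both spaces then have dimension at least 2, and $N(\mu)\ge4$. Summing, we obtain
$$
q(q-1)\ge\sum_{\mu\ne0}N(\mu)\ge2|\Phi|+2\ell.
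$$
Thus $\dim\Gamma\le q(q-1)/2+r-\ell\le q(q-1)/2+1$. \qed

\begin{lemma}\label{split}\sl
For every $p\in M$ there are an orthogonal decomposition
$$
T_p(M)=W_1\oplus\dots\oplus W_s\oplus V',\qquad s\ge0,\quad W_i\ne0,
$$
and a closed connected subgroup $K'\subset U(V')$ containing no $U(W)$ with $W\ne0$, such that
$$
K=U(W_1)\times\dots\times U(W_s)\times K'.
$$
Suppose that $K$ fixes a non-zero vector, and put $n'=\dim V'$. Then $n'\ge1$, the group $K'$ is trivial if $n'\le2$, and
\begin{equation}\label{small}
\dim K'+2n'\le\frac{n'(n'+1)}2+2\qquad\text{if }n'\ge3.
\end{equation}
\end{lemma}

\pf{Lemma \ref{split}} If $K$ contains no $U(W)$ with $W\ne0$, take $s=0$. Otherwise let $W$ be maximal among the subspaces with $U(W)\subset K$. We show that $W$ is $K$-invariant.

If it is not, there is $g\in K$ close to the identity with $gW\ne W$. Then $gW$ contains a vector $v=v_1+v_2$ with $0\ne v_1\in W$ and $0\ne v_2\in W^\perp$. Since $U(gW)\subset K$, the complexified Lie algebra $\fr k^\CC$ of $K$ contains $vv^*$. It also contains $\fr{gl}(W)$, and in particular the orthogonal projection $\pi$ onto $W$. Decomposing $vv^*$ into eigenvectors of $\ad\pi$, we find that $v_1v_2^*$, $v_2v_1^*$ and $v_1v_1^*+v_2v_2^*$ lie in $\fr k^\CC$. Together with $\fr{gl}(W)$ they generate $\fr{gl}(W+\CC v_2)$. So $U(W+\CC v_2)\subset K$, against the maximality of $W$.

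It follows that $K=U(W)\times K_1$ with $K_1\subset U(W^\perp)$ closed and connected. Repeating the argument for $K_1$, and so on, we obtain the decomposition.

A non-zero fixed vector lies in $V'$, so $K'\subset U(V'')$ for a hyperplane $V''\subset V'$. If $n'\le2$, then $K'$ is trivial, since it cannot be the unitary group of a line. By Lemma \ref{su2}, $K'$ contains no $SU(W)$ with $\dim W=2$. For $n'\ge3$, Lemma \ref{count} with $q=n'-1$ now gives (\ref{small}). \qed

The last lemma is arithmetical. The definitions show that $\NN_j\subset\NN_{j+1}$ and
\begin{equation}\label{add}
\DD_j+\DD_l\subset\DD_{j+l},\qquad\NN_j+\DD_l\subset\NN_{j+l}.
\end{equation}
Let $u(n)$ be the largest integer such that $\NN_n$ contains $0,1,\dots,u(n)$. Similar inductions to the one below have been used for the sums of squares of the parts of a partition \cite{R}, \cite{GIK}.

\begin{lemma}\label{arith}\sl
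Let $n\ge3$. Then
\smallskip

\noindent{\bf (i)} $u(n)\ge n(n+1)/2+2$;
\smallskip

\noindent{\bf (ii)} $(n+1)(n+2)/2\in\NN_n$ if $n\ne3,5,8$.
\end{lemma}

\pf{Lemma \ref{arith}} For $1\le j<n$ we have the implication
\begin{equation}\label{rule}
u(j+1)\ge2(n-j)\quad\Longrightarrow\quad u(n)\ge b(n-j)+u(j).
\end{equation}
To see this, let $0\le i<n-j$. Then $u(n-i)\ge u(j+1)\ge2i+2$. Since $b(i+1)-b(i)=2i+3$, the set $b(i)+\NN_{n-i}\subset\NN_n$ contains all integers from $b(i)$ to $b(i+1)-1$. Finally, $\NN_n$ contains $b(n-j)+\NN_j$.

Starting from $u(1)=1$ and $u(2)=4$, we apply (\ref{rule}) row by row.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$j$ & $n$ & lower bounds for $u(n)$\\ \hline
1 & 3 & 9\\
2 & 4--6 & 12, 19, 28\\
3 & 7--9 & 33, 44, 57\\
4 & 10--13 & 60, 75, 92, 111\\
5 & 14--19 & 118, 139, 162, 187, 214, 243\\
6 & 20--22 & 252, 283, 316\\
7 & 23--29 & 321, 356, 393, 432, 473, 516, 561\\ \hline
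\end{tabular}
\end{center}
This gives {\bf (i)} for $n\le29$. It also gives {\bf (ii)} for $n=6,9,12,13$ and for $15\le n\le29$. For $n=4,7,10,11,14$ the number in {\bf (ii)} lies in $\DD_{n-1}$, because
$$
15=b(3),\quad36=b(5)+1,\quad66=b(7)+b(1),\quad78=b(7)+b(3),\quad120=b(10).
$$

For $n\ge30$ we use induction. Take $j=\lceil n/4\rceil\ge8$, so that $3(n-1)/4\le n-j\le3j$. We have $u(j+1)\ge6j$, by the table if $j=8$ and by {\bf (i)} if $j\ge9$. Hence (\ref{rule}) applies and yields
$$
u(n)\ge b(n-j)\ge\frac{(3n+1)^2}{16}-1\ge\frac{(n+1)(n+2)}2.
$$
This implies both statements. \qed

\pf{Theorem \ref{nonhom}, Part (a)} Choose $p$ whose orbit has the largest dimension. The orbit is closed and differs from $M$, so $\dim O(p)\le2n-1$. By the slice theorem \cite{Pa}, there is an $I_p$-invariant submanifold $\Sigma\ni p$ with $T_p(M)=T_p(O(p))\oplus T_p(\Sigma)$ and $I_x\subset I_p$ for all $x\in\Sigma$. The choice of $p$ forces $\dim I_x=\dim I_p$, so $K$ fixes $\Sigma$ pointwise. Thus $K$ fixes a non-zero vector and acts trivially on $T_p(M)/T_p(O(p))$.

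Apply Lemma \ref{split}, and put $m_i=\dim W_i$. Since $K$ acts trivially on the last quotient, every $W_i$ lies in $T_p(O(p))$. From $d(M)=\dim K+\dim O(p)$ we get
$$
d(M)=\sum_{i=1}^sb(m_i)+d',\qquad0\le d'\le\dim K'+2n'-1.
$$
If $n'=1$, then $d'\le1=u(1)$. If $n'=2$, then $d'\le3<u(2)$. If $n'\ge3$, then $d'\le u(n')$ by (\ref{small}) and Lemma \ref{arith}. In every case $d'\in\NN_{n'}$, and (\ref{add}) gives $d(M)\in\NN_n$.
\medskip

\pf{Theorem \ref{nonhom}, Part (b)} Write $d=d(X)+\varepsilon$, where $\varepsilon\in\{0,1\}$ and $X\subset\CC^{n-1}$ is a product as in the Example (a point if $n=1$). For $\lambda>0$ let $R_\lambda$ be a bounded plane domain whose Poincar\'e metric has a closed geodesic of length $\lambda$. We take an annulus if $\varepsilon=1$ and a triply connected domain if $\varepsilon=0$. The latter is obtained by attaching funnels to a hyperbolic pair of pants with boundary lengths $\lambda$. The domain $M_\lambda=X\times R_\lambda$ is bounded and pseudoconvex. By (\ref{cartan}) it is non-homogeneous and $d(M_\lambda)=d$.

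To each free homotopy class of loops in a hyperbolic manifold assign the infimum of the Kobayashi lengths of its members. The resulting set of numbers is countable and is a biholomorphic invariant. For $M_\lambda$ it contains $\lambda$. Indeed, a closed geodesic in $R_\lambda$ is shortest in its class, and the inclusion $R_\lambda\to M_\lambda$ and the projection $M_\lambda\to R_\lambda$ do not increase lengths. So each equivalence class contains $M_\lambda$ for only countably many $\lambda$, and there is a continuum of classes. \qed

\section{Proof of Theorem \ref{main}}

It remains to treat homogeneous manifolds, for which we use three published results. First, by Nakajima's theorem \cite{N}, every homogeneous hyperbolic manifold is equivalent to a Siegel domain
$$
\Omega=\{(z,w)\in\CC^{n-k}\times\CC^k:\operatorname{Im}w-F(z,z)\in C\}.
$$
Here $1\le k\le n$, the set $C\subset\RR^k$ is an open convex cone without lines, and $F$ is a $\CC^k$-valued Hermitian form, linear in the first argument, with $F(z,z)\in\overline C\setminus\{0\}$ for $z\ne0$. Siegel domains are equivalent to bounded domains \cite{PS}, and for $k=1$ one obtains the ball.

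Second, by \cite{KMO}, the algebra $\fr g$ of $\Omega$ contains the field $\partial=\frac12z\pd z+w\pd w$ and is the direct sum of the eigenspaces $\fr g_\nu$ of $\ad\partial$, where $\nu\in\{0,\pm\frac12,\pm1\}$. Moreover,
$$
\fr g_{-1}=\Bigl\{\xi\pd w:\xi\in\RR^k\Bigr\},\qquad
\fr g_{-1/2}=\Bigl\{Y_\zeta=\zeta\pd z+2iF(z,\zeta)\pd w:\zeta\in\CC^{n-k}\Bigr\},
$$
and $\fr g_0$ consists of the linear fields $Az\pd z+Bw\pd w$ with $B$ real, $e^{tB}C=C$ for all $t\in\RR$, and
\begin{equation}\label{g0}
BF(z,z')=F(Az,z')+F(z,Az').
\end{equation}

Third, by Hano's theorem \cite{Ha}, a bounded domain with a transitive connected unimodular Lie group of automorphisms is symmetric.

We call a manifold irreducible if it is not equivalent to a product of two bounded domains of positive dimension.

\begin{lemma}\label{ideal}\sl
Every non-zero ideal of $\fr g$ has non-zero intersection with $\fr g_{-1}$. If $\Omega$ is irreducible, then $\fr g$ is not a direct sum of two non-zero ideals.
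\end{lemma}

\pf{Lemma \ref{ideal}} An ideal is invariant under $\ad\partial$, hence graded. Let $X$ be a non-zero homogeneous element of least degree in it. Then $X$ commutes with $\fr g_{-1}\oplus\fr g_{-1/2}$. The complex span of this space contains all constant fields, because $Y_\zeta-iY_{i\zeta}=2\zeta\pd z$. So $X$ is constant and has degree $-1$ or $-\frac12$. No $Y_\zeta$ with $\zeta\ne0$ is constant, so $X\in\fr g_{-1}$.

Suppose that $\fr g=\fr a\oplus\fr b$ with non-zero ideals $\fr a,\fr b$. The component of $\partial$ in $\fr a$ lies in $\fr g_0$, and we write it as $Az\pd z+Bw\pd w$. Its adjoint action agrees with $\ad\partial$ on $\fr a$ and vanishes on $\fr b$. This action sends $\xi\pd w$ to $-B\xi\pd w$ and $Y_\zeta$ to $-Y_{A\zeta}$. Hence $B$ and $2A$ are projections, and $B\ne0,\mathrm{id}$ by the first statement.

Let $z'\in\operatorname{im}A$ and $z''\in\ker A$. By (\ref{g0}) we have $F(z',z')\in\operatorname{im}B$, $F(z'',z'')\in\ker B$ and $F(z',z'')=0$. The cone $C$ is invariant under separate dilations of $\operatorname{im}B$ and $\ker B$, so its projections $C',C''$ to these spaces lie in $\overline C$. The open set $C'\times C''$ then satisfies $C\subset C'\times C''\subset\overline C$, and convexity gives $C=C'\times C''$. Thus $\Omega$ is a product of two Siegel domains. \qed

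\begin{proposition}\label{nonsym}\sl
If the Siegel domain $\Omega\subset\CC^n$ is homogeneous, irreducible and not symmetric, then $d(\Omega)\in\NN_n$.
\end{proposition}

\pf{Proposition \ref{nonsym}} Take $p=(0,ie)$ with $e\in C$, and let $\fr k$ be the Lie algebra of $K$. Evaluation at $p$ identifies the $K$-module $\fr g/\fr k$ with $T_p(\Omega)$. By Hano's theorem the functional $X\mapsto\operatorname{tr}\ad X$ on $\fr g$ is non-zero. It is $K$-invariant and vanishes on $\fr k$, so $K$ fixes a non-zero vector of $T_p(\Omega)$ (compare \cite{DDZ}). Lemma \ref{split} therefore applies in full.

\begin{quote}
{\bf Claim:} {\sl Each of the spaces $W_i$ lies in $\CC^{n-k}\times\{0\}$.}
\end{quote}

Let $W=W_i$, and let $\theta\in\fr k$ be the element that acts as multiplication by $\sqrt{-1}$ on $W$ and as zero on $W^\perp$. As a $U(W)$-module, $\fr g$ is the sum of $\fr{su}(W)$, one copy of $W$, and a trivial module. Hence
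$$
\fr g=\fr z\oplus\fr m,\qquad\fr z=\ker\ad\theta,\qquad\fr m=[\theta,\fr g],
$$
and evaluation at $p$ maps $\fr m$ isomorphically onto $W$. The eigenvalues of $\ad\theta$ are $0$ and $\pm\sqrt{-1}$, so $[\fr z,\fr m]\subset\fr m$ and $\fr c:=[\fr m,\fr m]\subset\fr z$. It follows that $\fr a:=\fr m\oplus\fr c$ is an ideal of $\fr g$.

The algebra $\fr z$ is the sum of $\fr{su}(W)$ and the centralizer of $U(W)$, and the centralizer acts on $\fr m\cong W$ by complex scalars. Therefore
\begin{equation}\label{normal}
\fr z\ \text{ acts on }\ \fr m\cong W\ \text{ by operators from }\ \fr u(W)+\RR\cdot\mathrm{id}.
\end{equation}

Let $\fr r$ be the radical of $\fr g$. As $\fr m$ is an irreducible real $U(W)$-module, $\fr r\cap\fr m$ is either $0$ or $\fr m$. Suppose that it is $0$. Then $[\theta,\fr r]=0$, so $\fr r\subset\fr z$ and $[\fr r,\fr m]\subset\fr r\cap\fr m=0$. Thus the radical $\fr r\cap\fr a$ of $\fr a$ is central in $\fr a$ and differs from $\fr a$. It follows that $[\fr a,\fr a]$ is a non-zero semisimple ideal of $\fr g$. A semisimple ideal is a direct summand, so $\fr g$ is semisimple by Lemma \ref{ideal}. This is impossible, since $\fr g$ is not unimodular.

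Hence $\fr m\subset\fr r$, and $\fr m=[\theta,\fr m]$ lies in the ideal $[\fr g,\fr r]$, whose elements are $\ad$-nilpotent. So $\fr c$ acts on $\fr m$ by nilpotent operators, and these vanish by (\ref{normal}). Consequently $\fr c$ is central in $\fr a$ and is an ideal of $\fr g$.

On $\fr a/\fr c\cong W$ the space $\fr m$ acts trivially, so all of $\fr g$ acts there by operators from $\fr u(W)+\RR\cdot\mathrm{id}$. Since $\ad\partial$ has real eigenvalues, it acts on $\fr a/\fr c$ as a real scalar $\nu$. It then acts on $\fr c=[\fr a,\fr a]$ as $2\nu$. By Lemma \ref{ideal}, one of the numbers $\nu,2\nu$ equals $-1$. Both are therefore negative, and $\fr a\subset\fr g_{-1}\oplus\fr g_{-1/2}$. Evaluating at $p$, we get $W\subset\CC^{n-k}\times\RR^k$. Since $W$ is a complex subspace, the Claim follows.

The Claim gives $n'\ge k$, and $k\ge2$ because $\Omega$ is not a ball. With $m_i=\dim W_i$, homogeneity gives
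$$
d(\Omega)=\sum_{i=1}^sb(m_i)+d',\qquad d'=\dim K'+2n'.
$$
If $n'=2$, then $d'=4\in\NN_2$. If $n'\ge3$, then $d'\in\NN_{n'}$ by (\ref{small}) and Lemma \ref{arith}. Now (\ref{add}) gives $d(\Omega)\in\NN_n$. \qed

\begin{proposition}\label{sym}\sl
Let $D\subset\CC^n$ be an irreducible symmetric bounded domain that is not equivalent to $B^n$, $S$, $L_5$ or $L_8$. Then $d(D)\in\NN_n$.
\end{proposition}

\pf{Proposition \ref{sym}} By \'E.~Cartan's classification (see \cite{S}), the irreducible symmetric domains other than balls are the following.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
type & $n$ & $d$\\ \hline
$I_{p,q}$, \ $2\le p\le q$ & $pq$ & $(p+q)^2-1$\\
$II_p$, \ $p\ge5$ & $p(p-1)/2$ & $p(2p-1)$\\
$III_p$, \ $p\ge3$ & $p(p+1)/2$ & $p(2p+1)$\\
$IV_n$, \ $n\ge3$ & $n$ & $(n+1)(n+2)/2$\\
$V$, $VI$ & 16, 27 & 78, 133\\ \hline
\end{tabular}
\end{center}
For type $I$ we have $d=b(p+q-1)\in\DD_{n-1}$, because $p+q-1\le pq-1$. For types $II$ and $III$ we have $n\ge2p$ and hence $d\le n(n+1)/2$. The last inequality also holds for types $V$ and $VI$, so Lemma \ref{arith}{\bf (i)} covers these four types. Type $IV$ is covered by Lemma \ref{arith}{\bf (ii)}. \qed

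We can now prove both parts of Theorem \ref{main}. Note first that
\begin{equation}\label{lie}
d(L_5)=21=b(3)+2b(1)\in\DD_5,\qquad d(L_8)=45=b(5)+10\in\DD_8.
\end{equation}
Together with Propositions \ref{nonsym} and \ref{sym}, this shows that $d(D)\in\DD_m$ for every irreducible homogeneous bounded domain $D\subset\CC^m$.

Let $M$ be a hyperbolic manifold of dimension $n$. If $M$ is not homogeneous, then $d(M)\in\NN_n\subset\DD_n$ by Theorem \ref{nonhom}. If $M$ is homogeneous, it is equivalent to a bounded domain, and hence to a product $D_1\times\dots\times D_t$ of irreducible bounded domains. By (\ref{cartan}) the factors are homogeneous and $d(M)=\sum d(D_j)$. So $d(M)\in\DD_n$ by (\ref{add}). Since the Example realizes every element of $\DD_n$, Part {\bf (a)} follows.

Suppose that $d(M)\notin\NN_n$, so that $M$ is homogeneous. By (\ref{add}), no product $D$ of some of the factors $D_j$ can satisfy $d(D)\in\NN_{\dim D}$. By Propositions \ref{nonsym} and \ref{sym}, each factor is therefore a ball, $S$, $L_5$ or $L_8$. For a product $D$ of two domains of the last three kinds, the pair $(\dim D,d(D))$ is one of
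$$
(6,20),\quad(8,31),\quad(10,42),\quad(11,55),\quad(13,66),\quad(16,90).
$$
In each case $d(D)\in\NN_{\dim D}$ by Lemma \ref{arith}{\bf (i)}. So at most one factor is not a ball, which proves Part {\bf (b)}. \qed

\section{Proof of Corollary \ref{cor}}

Let $n\ge7$. We call an expression (\ref{rep}) for a number $d$ a representation of $d$, and the $m_i$ its parts. If $1\le l\le n/2$ and all parts are at most $n-l$, then
\begin{equation}\label{upper}
d\le\max\Bigl\{b(n-l)+b(l),\ \frac{n(n+3)}2\Bigr\}.
\end{equation}
Indeed, suppose that some part $m$ is at least $n/2$. Since $\max\DD_j=b(j)$, we have $d\le b(m)+b(n-m)\le b(n-l)+b(l)$. If there is no such part, each summand in (\ref{rep}) is at most $(n+3)/2$ times the dimension that it uses.

Put $d=d(M)$. Set $j=2$ in Part {\bf (a)} and $j=3$ in Part {\bf (b)}. In both cases $d<b(n-j+1)$, and $d$ exceeds the right-hand side of (\ref{upper}) with $l=j+1$. So the largest part of every representation of $d$ is $n-j$.

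The number $e=d-b(n-j)$ is at least 5 in Part {\bf (a)} and equals 10 in Part {\bf (b)}, so $e\notin\NN_j$. If $d$ were in $\NN_n$, then $d$ or $d-1$ would have a representation in dimension $n-1$ with a part $n-j$, and removing this part would give $e\in\NN_j$. Hence $d\notin\NN_n$, and $M$ is a product as in Theorem \ref{main}{\bf (b)}.

The factors of $M$ give a representation of $d$, with $L_5$ and $L_8$ counted as in (\ref{lie}). The parts coming from (\ref{lie}) are smaller than $n-j$. So $M$ is equivalent to $B^{n-j}\times Y$, where $Y$ is a product of the same kind with $\dim Y=j$ and $d(Y)=e$. For $j=2$ this leaves $B^2$ and $\Delta^2$, and for $j=3$ it leaves $S$. This proves Parts {\bf (a)} and {\bf (b)}.

Part {\bf (c)} is the analogue of Reznick's estimate \cite{R} for partitions. Let $g(n)$ be the least positive integer outside $\DD_n$, so that $g(n)>u(n)$, and let $n$ be large. By Lemma \ref{arith} we may use (\ref{rule}) with $j=\lceil2\sqrt n\,\rceil$, which gives $u(n)\ge n^2-O(n^{3/2})$. This improved bound shows that $u(j+1)\ge2n$ for $j=\lceil\sqrt{2n}+\gamma n^{1/4}\rceil$, where $\gamma$ is a sufficiently large constant. A second use of (\ref{rule}) gives
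$$
g(n)>b(n-j)=n^2-2\sqrt2\,n^{3/2}+O(n^{5/4}).
$$
For the opposite bound take $l=\lfloor\sqrt{2n}\rfloor-2$ and $x=b(n-l+1)-1$. A representation of $x$ would have all parts at most $n-l$. But $l^2+4l<2n$, so $x$ exceeds the right-hand side of (\ref{upper}). Thus $x\notin\DD_n$, and $g(n)\le x=n^2-2\sqrt2\,n^{3/2}+O(n)$. \qed

\end{document}
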